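\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\ot}{\otimes}
\newcommand{\cf}{{\it cf.}\ }
\newcommand{\head}[1]{\par\vspace{3mm}{\bf #1}\ }

\begin{document}
\title[A short computation for generalized moment-angle complexes]
{A short computation of the coproduct and the cup product of generalized
moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized moment-angle complex, polyhedral product, relative cup product.}
\subjclass[2020]{Primary 55N45, Secondary 55U10, 57S12.}

\begin{abstract}
We give a short proof of a closed formula for the homology coalgebra and the
cohomology algebra, over a field, of an arbitrary generalized moment-angle complex.
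It is the formula stated by Zheng in January 2012 plus a correction term, which
cannot be omitted and which we read off from the relative cup products of the space pairs.
\end{abstract}
\maketitle

The cohomology of the moment-angle complex $\ZZ_K(D^2,S^1)$ is a sum of reduced
cohomology groups of full subcomplexes of $K$, with a product induced by inclusions
into joins (\cf \cite{Hoc} \cite{Bas} \cite{BBP} \cite{F1}). The space $\ZZ_K(X,A)$ can
be formed from any sequence of pairs $(X_k,A_k)$ (\cf \cite{B1}). In this generality
Zheng found the (co)homology groups over a field \cite[Theorem 1.3]{Z1} and stated,
as his main theorem, a formula for the coproduct and the product
\cite[Theorem 3.8]{Z1}. That formula is false in general, since the spectral sequence
behind it sees only an associated graded coalgebra. Zheng himself showed later that $K$
and the homomorphisms $H^*(X_k)\to H^*(A_k)$ do not determine the ring
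\cite[Example 7.13]{Z2}. He then computed the ring for CW pairs by developing character
coproducts and a theory of diagonal tensor products of (co)algebras
(\cite[Theorem 6.9]{Z2}, \cite[Theorem 9.3]{Z3}). Bahri, Bendersky, Cohen and Gitler
describe products for CW pairs of finite type by a spectral sequence \cite{B2} and by
stable splittings and a Cartan formula \cite{B3}.
\vspace{3mm}

So the main theorem of \cite{Z1} cannot be proved as printed. We prove its corrected form
for all the spaces considered there, with no CW, connectivity or finiteness assumption.
The groups are computed in Theorem 1.3, the diagonal of one pair in Theorem 2.2, and the
coalgebra and algebra in Theorem 3.2, which is the main result. Theorem 3.3 shows that the
printed formula always holds for the associated graded coalgebra, and holds exactly for
several large classes of pairs. A closing example shows that it fails for a closed
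$7$-manifold. The duality theorem of \cite{Z1} is a separate result and is not treated.
\vspace{3mm}

The closest earlier argument is that of \cite{Z2}. The small chain complex of Section 1 and
its Mayer--Vietoris induction come from \cite{Z1}. The shape of the map $\psi$ in Section 2,
and the plan of tensoring such maps and splitting off a factor that depends only on $K$,
come from \cite{Z2}. We use the shuffle map, and the vertex ordering in Theorem 3.3, as
Franz does in \cite{F2}. There are two simplifications. First, in \cite{Z2} the character
coproduct is obtained by splitting the cellular chain complex, transferring a cellular
diagonal and normalizing the result. Here $\psi$ is written down in advance from ordinary
homology coproducts, and only one homotopy has to be found. Second, one exterior variable
for each pair and the single formula (3.1) replace the theory of diagonal tensor products
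and the separate computation of their restriction products. No spectral sequence, nerve or
stable splitting is used.

\section{The additive structure of the (co)homology}

\head{Notations and Conventions}
Coefficients lie in a field $\kk$, and vector spaces and bases are graded. We use the Koszul
rule $(f\ot g)(x\ot y)=(-1)^{|g||x|}fx\ot gy$. Permutations of tensor factors carry the Koszul
sign and are left out of the notation. $C(Y)$ is the normalized singular chain complex of $Y$,
$\Delta$ is its Alexander--Whitney coproduct, and the cup product is $uv=(u\ot v)\circ\Delta$.

Besides textbook facts \cite{Hat}, we quote only the Eilenberg--Zilber theorem in the following
form \cite[\S17]{EM}. The shuffle map
$\nabla\colon C(Y_1)\ot\cdots\ot C(Y_m)\to C(Y_1\times\cdots\times Y_m)$ is a natural
quasi-isomorphism, and
\begin{equation}\label{EZ}
\Delta\nabla=(\nabla\ot\nabla)(\Delta\ot\cdots\ot\Delta).
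\end{equation}

A simplicial complex on $[m]=\{1,\dots,m\}$ is any family of subsets of $[m]$ closed under
passing to subsets. Let $\Lambda=\Lambda[e_1]\ot\cdots\ot\Lambda[e_m]$ be the exterior algebra
with $|e_k|=1$ and $de_k=1$, and let $e_\eta$ be the product of the $e_k$, $k\in\eta$, in
increasing order. For a simplicial complex $L$, the $e_\eta$ with $\eta\in L$ span a subcomplex
$\Lambda(L)$. It is the augmented simplicial chain complex of $L$ with degrees raised by one.
We write
\[\HH_n(L)=H_n(\Lambda(L))=\widetilde H_{n-1}(L),\qquad \HH^n(L)=\widetilde H^{n-1}(L).\]
In particular $\HH_0(\{\emptyset\})=\kk$.

\head{Definition 1.1} {\it Let $K$ be a simplicial complex on $[m]$. For $k\in[m]$, let
$(X_k,A_k)$ be a pair of spaces such that some open subspace $N_k$ of $X_k$ deformation retracts
onto $A_k$. As in \cite{Hat}, the deformation fixes $A_k$, and $N_k=A_k$ is allowed. For
$\eta\subset[m]$ put $D(\eta)=Y_1\times\cdots\times Y_m$, where $Y_k=X_k$ for $k\in\eta$ and
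$Y_k=A_k$ for $k\notin\eta$. The generalized moment-angle complex is
\[M=\ZZ_K(X,A)=\bigcup_{\eta\in K}D(\eta)
=\big\{(y_1,\dots,y_m)\ \big|\ \{k\mid y_k\notin A_k\}\in K\big\}.\]}

\head{Definition 1.2} {\it For a pair $(X,A)$, split the long exact homology sequence as
\[H_*(A)=\fri\oplus\frk,\qquad H_*(X)=\fri\oplus\frc,\qquad H_*(X,A)=\frc\oplus e\frk.\]
Here $\frk$ is the kernel of $H_*(A)\to H_*(X)$; $\fri$ is a complement, identified with its image
in $H_*(X)$; $\frc$ is a complement of that image, identified with its own image in $H_*(X,A)$;
and $x\mapsto ex$ is a linear section of the connecting map $H_{*+1}(X,A)\to\frk$. Put
\[S=\fri\oplus\frk,\qquad T=\fri\oplus\frk\oplus\frc,\qquad
U=T\oplus e\frk\subset\Lambda[e]\ot T,\]
with $dT=0$ and $d(ex)=x$. Define a chain map $f\colon U\to C(X)$ on bases by sending $x\in\fri$
to a representing cycle in $A$, $x\in\frc$ to a representing cycle in $X$, $ex$ to a representing
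relative cycle, and $x\in\frk$ to $df(ex)$. Then $f(S)\subset C(A)$, and $f$ induces the evident
identifications
\[H_*(S)=H_*(A),\qquad H_*(U)=H_*(X),\qquad H_*(U/S)=H_*(X,A).\]

A subscript $k$ refers to the pair $(X_k,A_k)$. The letter $p$ denotes a pair $(\sigma,\omega)$
of disjoint subsets of $[m]$. Put
\[K_p=\{\eta\subset\omega\mid\sigma\cup\eta\in K\},\qquad
T^p=\mathfrak a_1\ot\cdots\ot\mathfrak a_m,\]
where $\mathfrak a_k$ is $\frc_k$ for $k\in\sigma$, $\frk_k$ for $k\in\omega$, and $\fri_k$
otherwise. Dually, $T_p^*$ is the graded dual of $T^p$.

Finally, let $U(\eta)=V_1\ot\cdots\ot V_m$, where $V_k=U_k$ for $k\in\eta$ and $V_k=S_k$ for
$k\notin\eta$, and let $C_K=\sum_{\eta\in K}U(\eta)$. The map $\nabla(f_1\ot\cdots\ot f_m)$
carries $U(\eta)$ into $C(D(\eta))$, so it restricts to a chain map $F\colon C_K\to C(M)$.}
\vspace{3mm}

Thus $K_p$ is the link of $\sigma$ restricted to $\omega$, and $\Lambda(K_p)=0$ if
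$\sigma\notin K$. For pairs with homology of finite type, $T_p^*$ is the tensor product of the
duals of the $\mathfrak a_k$.

\head{Theorem 1.3} {\it We have $C_K=\bigoplus_p\Lambda(K_p)\ot T^p$, and $F$ is a
quasi-isomorphism. Hence
\[H_*(M)\cong\bigoplus_p\HH_*(K_p)\ot T^p,\qquad H^*(M)\cong\bigoplus_p\HH^*(K_p)\ot T_p^*.\]}

\begin{proof}
Moving the $e_k$ to the left makes $U_1\ot\cdots\ot U_m$ a subcomplex of
$\Lambda\ot T_1\ot\cdots\ot T_m$, namely the direct sum of the spaces $e_\eta\ot T^p$ with
$\eta\subset\omega$. The $k$-th factor of such a summand lies outside $S_k$ exactly when
$k\in\sigma\cup\eta$. So $C_K$ is the sum of those with $\sigma\cup\eta\in K$, which is the first
claim.

Suppose that all $A_k$ are open, and use induction on the number of simplices of $K$. If $K$ has
no simplex, both complexes are zero. If it has one maximal simplex, $F$ is a quasi-isomorphism by
the K\"unneth and Eilenberg--Zilber theorems. Otherwise $K=L\cup L'$ for two proper subcomplexes.
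The spaces $\ZZ_L(X,A)$ and $\ZZ_{L'}(X,A)$ form an open cover of $M$ with intersection
$\ZZ_{L\cap L'}(X,A)$, and $F$ maps the exact sequence
\[0\to C_{L\cap L'}\to C_L\oplus C_{L'}\to C_K\to0\]
to the Mayer--Vietoris sequence of chain complexes of this cover. The five lemma completes the
induction.

In general, put $M'=\ZZ_K(X,N)$. The same $f_k$ serve for the pairs $(X_k,N_k)$, so the composite
$C_K\to C(M)\to C(M')$ is a quasi-isomorphism. It suffices to show that $M\subset M'$ is a weak
equivalence \cite[Proposition 4.21]{Hat}. Let $R_k\colon N_k\times[0,1]\to N_k$ be the deformation,
and let $g=(g_1,\dots,g_m)\colon(B,\partial B)\to(M',M)$ be a map from a closed ball. Let
$\delta_k(b)$ be the distance from $b\in B$ to the closed set $g_k^{-1}(X_k\setminus N_k)$. We take
the distance to the empty set, and a minimum over the empty set, to be $1$. The continuous function
$\max_{\eta\in K}\min_{k\notin\eta}\delta_k$ is positive on $B$, so it is at least $2\varepsilon$
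for some $\varepsilon>0$. Choose a continuous $\rho_k\colon B\to[0,1]$ equal to $0$ where
$\delta_k\le\varepsilon$ and to $1$ where $\delta_k\ge2\varepsilon$. For $0\le\lambda\le1$ set
\[g_k^\lambda(b)=R_k\big(g_k(b),\lambda\rho_k(b)\big)\ \text{ if }\delta_k(b)>0,\qquad
g_k^\lambda(b)=g_k(b)\ \text{ if }\delta_k(b)<\varepsilon.\]
The two formulas agree on the overlap of their open domains. Coordinates in $N_k$ stay in $N_k$ and
coordinates in $A_k$ do not move, so $g^\lambda$ is a homotopy of maps $(B,\partial B)\to(M',M)$
starting at $g$. By the choice of $\varepsilon$ we have $g^1(B)\subset M$. So the inclusion is a weak
equivalence. The statement on cohomology follows by taking duals.
\end{proof}

\section{The diagonal of a single space pair}

By (\ref{EZ}), the diagonal of $M$ can be studied one coordinate at a time. In this section we fix
one pair $(X,A)$ and the choices of Definition 1.2. The diagonal of $X$ induces
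\[\Delta'\colon H_*(X,A)\to H_*(X,A)\ot H_*(X),\qquad
\Delta''\colon H_*(X,A)\to H_*(X)\ot H_*(X,A),\]
whose transposes are the relative cup products.

\head{Definition 2.1} {\it Let $\mu\colon T\to T\ot T$ be the coproduct of $H_*(A)$ on
$\fri\oplus\frk$ and the coproduct of $H_*(X)$ on $\frc$. Let $\theta\colon T\to T\ot T$ be the map
of degree $1$ that vanishes on $\fri\oplus\frc$ and is given for $x\in\frk$ by
$\theta x=\theta'x+\theta''x$, where
\begin{align*}
\theta'x&=\text{the component of $\Delta'(ex)$ in $\frc\ot(\fri\oplus\frc)$},\\
\theta''x&=\text{the component of $\Delta''(ex)$ in $\fri\ot\frc$}.
\end{align*}
Since $H_*(A)\to H_*(X)$ preserves coproducts, $\mu x$ has no component in $\fri\ot\fri$ when
$x\in\frk$. So $\mu x=\mu'x+\mu''x$ with $\mu'x\in\frk\ot S$ and $\mu''x\in\fri\ot\frk$. Define
$\psi\colon U\to U\ot U$ by
\begin{equation}\label{psi}
\psi(x)=\mu x\quad(x\in T),\qquad
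\psi(ex)=(e\ot1)\mu'x+(1\ot e)\mu''x+\theta x\quad(x\in\frk).
\end{equation}}

Since $d\psi(ex)=\mu x$, this is a chain map. It satisfies $\psi(S)\subset S\ot S$.

\head{Theorem 2.2} {\it There is a map $h\colon U\to C(X)\ot C(X)$ of degree $1$ with
\[\Delta f-(f\ot f)\psi=dh+hd,\qquad h(S)\subset C(A)\ot C(A).\]}

\begin{proof}
Put $g=\Delta f-(f\ot f)\psi$. We define $h$ on bases. By the definition of $\mu$, the chain $g(x)$
is a boundary in $C(A)\ot C(A)$ for $x\in S$, and a boundary in $C(X)\ot C(X)$ for $x\in\frc$.
Choose $h(x)$ in the respective complex with $dh(x)=g(x)$.

Let $x$ be a basis element of $\frk$. Then $z=g(ex)-h(x)$ is a cycle, with class
$[z]\in H_*(X)\ot H_*(X)$. Project $z$ to $C(X,A)\ot C(X)$. This kills $h(x)$ and the image of
$S\ot U$, so by (\ref{psi}) the image of $[z]$ in $H_*(X,A)\ot H_*(X)$ is
\[\Delta'(ex)-\theta'x\pmod{e\frk\ot H_*(X)},\]
which is zero. Hence $[z]$ has no component in $\frc\ot H_*(X)$. In the same way, the image of $[z]$
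in $H_*(X)\ot H_*(X,A)$ has the same component in $\fri\ot\frc$ as $\Delta''(ex)-\theta''x$, namely
zero. So $[z]\in\fri\ot\fri$, and $[z]$ is represented by a cycle of $C(A)\ot C(A)$. Add this cycle
to $h(x)$. The equation $dh(x)=g(x)$ still holds, and $g(ex)-h(x)$ is now a boundary. Choose $h(ex)$
with $dh(ex)=g(ex)-h(x)$.
\end{proof}

\section{The coproduct and the product}

\head{Definition 3.1} {\it For $p=(\sigma,\omega)$, $p'=(\sigma',\omega')$ and
$p''=(\sigma'',\omega'')$, put
\[\tau=\omega\setminus(\omega'\cup\omega''),\qquad r=\text{the number of elements of }\tau.\]
Let $t\colon T^p\to T^{p'}\ot T^{p''}$ be the corresponding component of
$(\mu_1+\theta_1)\ot\cdots\ot(\mu_m+\theta_m)$.

Call $(p,p',p'')$ admissible if $\sigma'\cup\sigma''\subset\sigma\cup\tau$. In that case define
$\Phi\colon\Lambda(K_p)\to\Lambda(K_{p'})\ot\Lambda(K_{p''})$ by
\begin{equation}\label{Phi}
\Phi(e_\eta)=0\ \text{ if }\tau\not\subset\eta,\qquad
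\Phi(e_\tau e_\alpha e_\beta)=e_\alpha\ot e_\beta\ \text{ for }
\alpha\subset\omega',\ \beta\subset\omega''\setminus\omega'.
\end{equation}
The dependence of $\tau$, $r$, $t$ and $\Phi$ on the triple is left out of the notation.}
\vspace{3mm}

If $\eta=\tau\cup\alpha\cup\beta\in K_p$, then $\sigma'\cup\alpha$ and $\sigma''\cup\beta$ are subsets
of $\sigma\cup\eta\in K$, so $\Phi$ has the stated target. Every monomial of $de_\tau$ misses an index
of $\tau$, so $\Phi d=(-1)^rd\Phi$. We obtain a map of degree $-r$,
\[\Phi_*\colon\HH_*(K_p)\to\HH_*(K_{p'})\ot\HH_*(K_{p''}).\]

For $x\in\frk_k$, every term of $\mu_kx$ has a factor in $\frk_k$ and no term of $\theta_kx$ has one.
Therefore $t=t_1\ot\cdots\ot t_m$, where $t_k$ is a component of $\theta_k$ for $k\in\tau$ and of
$\mu_k$ for $k\notin\tau$. So $t$ has degree $r$. As $\mu_k(S_k)\subset S_k\ot S_k$, it vanishes unless
the triple is admissible.

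\head{Theorem 3.2} {\it Let $M=\ZZ_K(X,A)$ be any generalized moment-angle complex, and identify its
(co)homology as in Theorem 1.3. For $a\in\HH_*(K_p)$ and $x\in T^p$,
\begin{equation}\label{main}
\Delta(a\ot x)=\sum_{p',p''}\ \sum(-1)^{|x'||a''|+r(|a|+1)}\,(a'\ot x')\ot(a''\ot x''),
\end{equation}
where $\Phi_*(a)=\sum a'\ot a''$ and $t(x)=\sum x'\ot x''$.

Dually, for $b'\ot y'\in\HH^*(K_{p'})\ot T^*_{p'}$ and $b''\ot y''\in\HH^*(K_{p''})\ot T^*_{p''}$,
\[(b'\ot y')(b''\ot y'')=\sum_p(-1)^{|y'||b''|+r(|y'|+|y''|+1)}
\big((b'\ot b'')\circ\Phi_*\big)\ot\big((y'\ot y'')\circ t\big).\]
In both formulas only admissible triples are taken.}

\begin{proof}
The map $\Psi=\psi_1\ot\cdots\ot\psi_m$ sends $U(\eta)$ into $U(\eta)\ot U(\eta)$, hence $C_K$ into
$C_K\ot C_K$. Put $u_k=(f_k\ot f_k)\psi_k$ and $v_k=\Delta f_k$, take $h_k$ from Theorem 2.2, and let
\[G=(\nabla\ot\nabla)\sum_{k=1}^m u_1\ot\cdots\ot u_{k-1}\ot h_k\ot v_{k+1}\ot\cdots\ot v_m.\]
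Since $dh_k+h_kd=v_k-u_k$, the sum for $dG+Gd$ telescopes, and (\ref{EZ}) gives
\[dG+Gd=\Delta F-(F\ot F)\Psi.\]
Each of $u_k,v_k,h_k$ maps $S_k$ into $C(A_k)\ot C(A_k)$. So $G$ maps $U(\eta)$ into
$C(D(\eta))\ot C(D(\eta))$, and $C_K$ into $C(M)\ot C(M)$. Thus $\Psi$ induces the coproduct of
$H_*(M)$.

It remains to read off the component of $\Psi$ belonging to a triple $(p,p',p'')$. By (\ref{psi}), its
$k$-th factor is $\varphi_k\ot t_k$, where $\varphi_k$ acts on the exterior variable by
\[\begin{array}{lll}
\varphi_k(1)=1\ot1&&\text{if }k\notin\omega,\\
\varphi_k(1)=1\ot1,&\varphi_k(e_k)=e_k\ot1&\text{if }k\in\omega\cap\omega',\\
\varphi_k(1)=1\ot1,&\varphi_k(e_k)=1\ot e_k&\text{if }k\in(\omega\cap\omega'')\setminus\omega',\\
\varphi_k(1)=0,&\varphi_k(e_k)=-1\ot1\quad&\text{if }k\in\tau.
\end{array}\]
The minus sign cancels the sign of moving $\theta_k$ past $e_k$. The maps $\varphi_k$ and $t_k$ are odd
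exactly for the $r$ indices in $\tau$. Hence
\[\bigotimes_k(\varphi_k\ot t_k)=(-1)^{r(r-1)/2}\Big(\bigotimes_k\varphi_k\Big)\ot t,\]
which is zero unless the triple is admissible. Moreover $\bigotimes_k\varphi_k$ kills $e_\eta$ if
$\tau\not\subset\eta$, and sends $e_\tau e_\alpha e_\beta$ to $(-1)^{r(r-1)/2+r}e_\alpha\ot e_\beta$. So
the component is $(-1)^r\Phi\ot t$. Applying $(-1)^r\Phi_*\ot t$ to $a\ot x$ gives (\ref{main}), and
composing it with $(b'\ot y')\ot(b''\ot y'')$ gives the product formula.
\end{proof}

This completes the computation, and we now compare it with \cite{Z1}. Let $Q$ be the full simplex on
$[m]\cup\{*\}$. For $\sigma\in K$, the map $e_\eta\mapsto[\eta,*]$ identifies $\Lambda(K_p)$ with the
simplicial chains of the cone on $K_p$ modulo $K_p$, so $\HH_*(K_p)\cong H_*(Q,K_p)$. The formula of
\cite[Theorem 3.8]{Z1} is
\begin{equation}\label{old}
\Delta(a\ot x)=\sum(-1)^{|x'||a''|}(a'\ot x')\ot(a''\ot x''),
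\end{equation}
together with its dual. Here $\sum x'\ot x''=(\mu_1\ot\cdots\ot\mu_m)x$, and for $x'\in T^{p'}$,
$x''\in T^{p''}$ the element $\sum a'\ot a''$ is the image of $a$ under the map
\begin{equation}\label{rel}
H_*(Q,K_p)\to H_*(Q,K_{p'})\ot H_*(Q,K_{p''})
\end{equation}
induced by the diagonal of $|Q|$. All triples that occur are admissible with $r=0$.

The diagonal is a map of pairs only if $K_p\subset K_{p'}\cup K_{p''}$. This can fail, for instance when
$K_p$ is the boundary of a square and $\omega',\omega''$ are its pairs of opposite vertices. Part 1) below
shows that $\Phi_*$ extends the definition, and we read (\ref{rel}) as $\Phi_*$ in all cases.

\head{Theorem 3.3} {\it Let $M$ be any generalized moment-angle complex.

1) For an admissible triple with $r=0$ and $\sigma\in K$, the map $\Phi_*$ is induced by an
Alexander--Whitney diagonal of $Q$, and it equals (\ref{rel}) whenever $K_p\subset K_{p'}\cup K_{p''}$.
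So (\ref{old}) consists of the terms of (\ref{main}) with $r=0$.

2) The spaces $\bigoplus_p\HH_{\le n}(K_p)\ot T^p$ filter the coalgebra $H_*(M)$, and (\ref{old}) is the
coproduct of the associated graded coalgebra.

3) If all $\theta_k$ vanish, (\ref{old}) is the coproduct of $H_*(M)$ itself. One can arrange $\theta_k=0$
if $H_*(A_k)\to H_*(X_k)$ is injective or surjective, or if $A_k\subset X_k$ is null-homotopic.

The dual statements hold for $H^*(M)$.}

\begin{proof}
1) Order the vertices of $Q$ with $\omega'$ first, then $*$, then the rest. For $\eta\in K_p$ put
$\alpha=\eta\cap\omega'\in K_{p'}$ and $\beta=\eta\setminus\omega'\in K_{p''}$. Every term of the
Alexander--Whitney coproduct of $[\alpha,\beta]$ has its front face in $\alpha$ or its back face in $\beta$,
so this coproduct passes to the relative chain complexes. The same is true of every term for
$[\alpha,*,\beta]$ except $[\alpha,*]\ot[*,\beta]$. So $[\alpha,\beta,*]$ goes to $[\alpha,*]\ot[\beta,*]$,
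which is (\ref{Phi}). When the diagonal is a map of pairs, the Alexander--Whitney coproduct of any vertex
order induces (\ref{rel}).

2) In (\ref{main}) we have $|a'|+|a''|=|a|-r$.

3) If all $\theta_k$ vanish, then $t=0$ for $r>0$. By definition $\theta=0$ if $\frk=0$ or $\frc=0$. A
null-homotopy of a nonempty $A$ in $X$ gives a map $({\rm Cone}\,A,A)\to(X,A)$, and we may take $e\frk$ to be
the image of $H_*({\rm Cone}\,A,A)$. By naturality $\Delta'(e\frk)\subset e\frk\ot H_*(X)$ and
$\Delta''(e\frk)\subset H_*(X)\ot e\frk$, so $\theta=0$.
\end{proof}

\head{Remark} Part 3) covers the pairs $(D^n,S^{n-1})$ and $(X,{\rm pt})$ and the pairs of spheres treated in
\cite{Z1}. In general, Theorem 3.2 shows that the algebra $H^*(M)$ is determined by $K$ and the long exact
sequences of the pairs with their absolute and relative coproducts. No chain-level data enter the formula.

\head{Example 3.4} The terms with $r>0$ cannot be dropped. As in \cite[Example 2.9]{Z2}, the reason is the
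Hopf invariant. Let $m=2$ and $K=\{\emptyset,\{1\},\{2\}\}$. Let both pairs be $(X,A)$, where $X$ is
$\mathbb{C}P^2$ with an open ball removed and $A=\partial X=S^3$. Then
\[M=(X\times A)\cup(A\times X)=\partial(X\times X)\]
is a closed connected orientable $7$-manifold. The spaces $\fri,\frc,\frk$ are spanned by classes $1,c,s$ of
degrees $0,2,3$. By Theorem 1.3, $H_*(M)$ has the basis
\[1,\quad c_1=c\ot1,\quad c_2=1\ot c,\quad w_1=c\ot s,\quad w_2=s\ot c,\quad z=(e_1-e_2)\ot s\ot s,\]
in degrees $0,2,2,5,5,7$. The class $c$ does not occur in $\mu s=s\ot1+1\ot s$. So, however (\ref{rel}) is
interpreted, (\ref{old}) expresses $\Delta z$ through $1$ and $z$ alone, and makes the product
$H^2(M)\ot H^5(M)\to H^7(M)$ zero. This contradicts Poincar\'e duality over every field.

On the other hand, $es$ spans $H_4(X,A)$ and the intersection form of $X$ is nondegenerate. After rescaling
$s$ we therefore have $\Delta'(es)=es\ot1+c\ot c$, so $\theta s=c\ot c$. The terms of (\ref{main}) with
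$\tau=\{1\}$ and $\tau=\{2\}$ now give
\[\Delta z=z\ot1+1\ot z+\sum_{k=1}^2(c_k\ot w_k+w_k\ot c_k),\]
and the pairing of $H^2(M)$ with $H^5(M)$ is perfect, as it must be.

\end{document}
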